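\documentclass[letterpaper,11pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\E}{\mathbb{E}}
\newcommand{\la}{\lambda}
\newcommand{\HT}{\mathfrak{h}}
\newcommand{\MM}{\mathbf{MM}}
\newcommand{\vv}{\mathbf{6v}}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{example}[proposition]{Example}

\begin{document}

\title[Vertex models and Macdonald measures by interpolation]
{Matching the stochastic higher spin six vertex model with Macdonald measures
by interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
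We give a short proof of Borodin's identity between the $q$-Laplace transform
of the height function of the inhomogeneous stochastic higher spin six vertex
model and an average over a Macdonald measure. For a model with $N$ rows, both
sides are polynomials of degree at most $N$ in one parameter of the first
column. They agree at $N+1$ points, at each of which that column or one of the
rows can be deleted.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Stochastic vertex models and Macdonald measures are two of the main sources of
exact formulas in integrable probability. Borodin \cite{B} found that they have
a family of averages in common: after a matching of parameters, the factorial
$q$-moments of the height function of the higher spin six vertex model equal
the expected eigenvalues of the Macdonald difference operators. This is
\cite[Theorem 4.2]{B}, and the equivalent identity for the $q$-Laplace
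transform is \cite[Corollary 4.4]{B}.

This note gives an elementary proof of both statements in their full
generality; see Theorem \ref{th:match} and Corollary \ref{cor:match} below.
The asymptotic applications in \cite[Sections 5 and 6]{B} start from the
identity, and we do not revisit them.

The original proof compares two multiple contour integrals. Most of its
difficulty lies in the integral for the vertex model, which is taken from
Borodin and Petrov \cite{BP} and rests on their theory of symmetric rational
functions. Integral formulas for the $q$-moments were later rederived by Orr
and Petrov \cite{OP}, who apply $q$-Whittaker operators to those functions, and
by Bufetov and Korotkikh \cite{BK}, who use a local relation for multi-point
moments of the colored model together with the Hecke algebra.

For the six vertex model proper, in which every edge carries at most one path,
there are also proofs without integrals. Borodin, Bufetov and Wheeler
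\cite{BBW} match that model with Hall--Littlewood processes through an infinite
volume Yang--Baxter argument. The work closest to ours is by Aggarwal, Borodin
and Wheeler \cite[Appendix C]{ABW}, who match it with the Schur measure. They
write the $q$-Laplace transform as the partition function of an auxiliary
lattice, evaluate this as a determinant following Wheeler and Zinn-Justin
\cite{WZ}, and expand the determinant in Schur polynomials. Related
determinantal evaluations appear in \cite{P} and \cite{BPS}.

Like \cite{WZ}, \cite{P} and \cite{ABW}, we rely on the method of Korepin
\cite{K} and Izergin \cite{I}, which determines a partition function from its
symmetry, its degree, and the freezing of a corner. What appears to be new is
the choice of the interpolation variable. We describe each column by two
parameters $a$ and $b$, and vary $a$ in the first column while $b$ stays fixed.
With $N$ rows, any average of the height function is then a polynomial of
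degree at most $N$. At $a=b$ the column is transparent. At each of $N$ further
values of $a$, one row disappears and $a$ is rescaled. These $N+1$ values
determine the polynomial, and the Macdonald side reduces at them in the same
way.

Varying $a$ changes the spin of the column, so the generality of the higher
spin model is what makes the induction close. All spins and all Macdonald
parameters are handled at once, on the original lattice. The argument needs no
contour integrals, Bethe ansatz, determinants or fusion, and it does not need
symmetry in the columns. The one fact about the vertex model that requires a
computation is its well-known symmetry in the rows, which we prove in Section
\ref{sc:6v}. Apart from the $q$-binomial theorem, we quote only the basic
properties of Macdonald polynomials listed in Section \ref{sc:Macdonald}. The
interpolation is carried out in Section \ref{sc:match}.

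\section{Stochastic higher spin six vertex model in a rectangle}\label{sc:6v}

We work with the model of \cite{BP} and \cite[Section 2]{B}. Its quantum
parameter, called $Q$ in \cite{B}, will be identified with the Macdonald
parameter $t$, so we denote it by $t\in(0,1)$ from the start.

Take a rectangle in the square lattice with rows $1,\dots,N$, numbered upwards,
and columns $1,\dots,K$, numbered from the left, where $N,K\ge0$. A
\emph{configuration} of up-right paths assigns a number of paths in $\{0,1\}$
to every horizontal edge and a number in $\Z_{\ge0}$ to every vertical edge, so
that paths are conserved at each vertex. One path enters every row from the
left, none enters from the bottom, and the top and right boundaries are free.
Let $h$ be the number of paths that leave through the right boundary. If $K=0$,
then $h=N$.

We write $(i,j)\to(i',j')$ for a vertex with $i$ paths below it, $j$ on its
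left, $i'$ above it and $j'$ on its right. In a column with parameters $s,\xi$
and a row with parameter $u$, the vertex weights are
\begin{equation}\label{eq:weights}
\begin{aligned}
&(i,0)\to(i,0):&\quad
 \frac{1-t^is\xi u}{1-s\xi u}&=\frac{t^i-bx}{1-bx},\\[2pt]
&(i,0)\to(i-1,1):&
 \frac{(t^i-1)s\xi u}{1-s\xi u}&=\frac{1-t^i}{1-bx},\\[2pt]
&(i,1)\to(i,1):&
 \frac{t^is^2-s\xi u}{1-s\xi u}&=\frac{1-t^iax}{1-bx},\\[2pt]
&(i,1)\to(i+1,0):&
 \frac{1-t^is^2}{1-s\xi u}&=\frac{(t^ia-b)x}{1-bx}.
\end{aligned}
\end{equation}
The left-hand forms are those of \cite[(2.1)]{B}. The right-hand forms, which
we use throughout, come from the substitution
\begin{equation}\label{eq:param}
x=u^{-1},\qquad a=s\xi^{-1},\qquad b=s^{-1}\xi^{-1}.
\end{equation}
Thus row $r$ carries a parameter $x_r$, and column $c$ carries $a_c$ and $b_c$.

The weight of a configuration is the product of its vertex weights. We write
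$\E_\vv$ for the weighted sum over the finitely many configurations, even when
$x_r,a_c,b_c$ are independent indeterminates. The weights are
\emph{stochastic}: the first two in \eqref{eq:weights} add up to $1$, and so do
the last two.

\begin{definition}\label{df:6v}
A \emph{specification} of the vertex model consists of integers $M,N\ge1$ and
real numbers $s_c,\xi_c,u_r$, where $1\le c\le M-1$ and $1\le r\le N$. We
require that $\xi_c,u_r>0$, that $\xi_cu_r>s_c$, and that each $s_c$ lie in
$(-1,0)\cup\{t^{-m/2}:m\in\Z_{\ge1}\}$.
\end{definition}

For a specification, $s_c\xi_cu_r$ is either negative or greater than $1$, so
no denominator in \eqref{eq:weights} vanishes. With $K=M-1$, the weights of
configurations give the law of the stochastic model in the quadrant, restricted
to our rectangle. The height function $\HT(M,N)$ counts the paths that go
through $(M,N)$ or to its right. These are the paths that leave the rectangle
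on the right, so $\HT(M,N)=h$.

The next statement is a standard consequence of the Yang--Baxter equation,
cf.\ \cite[Proposition 4.5]{BP}. We include a direct proof, which amounts to
checking that equation in a convenient basis.

\begin{proposition}\label{pr:sym}
For any function $\phi:\Z_{\ge0}\to\mathbb R$, the rational function
$\E_\vv\phi(h)$ is symmetric in $x_1,\dots,x_N$.
\end{proposition}

\begin{proof}
Consider the strip formed by two adjacent rows, with parameters $x=x_r$ and
$y=x_{r+1}$. Fix the configuration below and above it, including the vertical
edges that enter and leave it. This fixes $h$, because $N-h$ paths leave the
rectangle through the top. It therefore suffices to show that the total weight
of all fillings of the strip is symmetric in $x$ and $y$.

Order the states of a pair of horizontal edges in the strip as $11,10,01,00$,
with the lower edge written first. Take a column with parameters $a,b$ and with
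$i$ paths entering the strip from below, and set $p=t^i$. By
\eqref{eq:weights}, its weight with state $\sigma$ on the left and state $\tau$
on the right is $W_{\sigma\tau}$ divided by the symmetric factor
$(1-bx)(1-by)$, where
{\small
\[
W=\begin{pmatrix}
(1-pax)(1-pay)&(1-pax)(pa-b)y&(pa-b)x(1-tpay)&(pa-b)x(tpa-b)y\\
(1-pax)(1-p)&(1-pax)(p-by)&(pa-b)x(1-tp)&(pa-b)x(tp-by)\\
(1-p)(1-pay/t)&(1-p)(pa/t-b)y&(p-bx)(1-pay)&(p-bx)(pa-b)y\\
(1-p)(1-p/t)&(1-p)(p/t-by)&(p-bx)(1-p)&(p-bx)(p-by)
\end{pmatrix}.
\]}%
Let $V$ be the set of column vectors
\[
(A,\ B+Cx,\ B+Cy/t,\ D)^{\mathsf T}
\]
in which $A,B,C,D$ are rational functions symmetric in $x$ and $y$. Over the
field of such functions, $V$ is spanned by
$\mathbf 1=(1,1,1,1)^{\mathsf T}$, the first and last coordinate vectors, and
$\theta=(0,x,y/t,0)^{\mathsf T}$.

We claim that $WV\subset V$. Stochasticity gives
$W\mathbf 1=(1-bx)(1-by)\mathbf 1$. The first column of $W$ lies in $V$, with
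$B=1-p$ and $C=-pa(1-p)$. So does the last column, with $B=-(pa-b)bxy$ and
$C=(pa-b)tp$. Finally, $W\theta$ lies in $V$, with
\begin{align*}
A&=(pa-b)xy\bigl(1+1/t-pa(x+y)\bigr),&
B&=xy\bigl((pa-b)/t-(1-p)b\bigr),\\
C&=p\bigl(1-pa(x+y)+abxy\bigr),&
D&=(1-p)\bigl(p(x+y)/t-(1+1/t)bxy\bigr).
\end{align*}

Let $E_k$ be the coordinate projection onto the states with $k$ paths, with
$E_k=0$ for $k\notin\{0,1,2\}$. Each $E_k$ preserves $V$. Requiring that $i+d$
paths leave the strip at the top of the column replaces $W$ by
$\sum_kE_{k+d}WE_k$, which therefore preserves $V$ too. Up to a symmetric
factor, the total weight of the strip is the first coordinate of a product of
such matrices, one for each column, applied to $\mathbf 1$. The space $V$ is
the same for all columns, so this coordinate is symmetric.
\end{proof}

\section{Macdonald measures}\label{sc:Macdonald}

The material of this section is standard; our sources are
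\cite[Chapter VI]{M} and \cite[Section 2]{BC}. Let $q\in[0,1)$, with the
convention $0^0=1$, and let $P_\la$ and $Q_\la$ be the Macdonald symmetric
functions with parameters $(q,t)$.

\begin{definition}\label{df:mac}
A \emph{specification} of the Macdonald measure consists of an integer
$N\ge1$, positive numbers $x_1,\dots,x_N$, and two finite multisets
$\{\alpha_j\}$, $\{\beta_j\}$ of positive numbers, with $x_i\alpha_j<1$ for all
$i,j$.
\end{definition}

Define a specialization $\rho$ of the algebra of symmetric functions by
\[
\sum_{n\ge0}Q_{(n)}(\rho)z^n=F(z):=
\prod_j\frac{(t\alpha_jz;q)_\infty}{(\alpha_jz;q)_\infty}\prod_j(1+\beta_jz),
\qquad (z;q)_\infty=\prod_{k\ge0}(1-q^kz).
\]
On the domain $x_i\ge0$, $x_i\alpha_j<1$, the Cauchy identity
\cite[VI, (2.8) and (4.13)]{M} reads
\begin{equation}\label{eq:cauchy}
\sum_{\la=(\la_1\ge\dots\ge\la_N\ge0)}
P_\la(x_1,\dots,x_N)\,Q_\la(\rho)=F(x_1)\cdots F(x_N),
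\end{equation}
and all its terms are nonnegative \cite[Section 2.2]{BC}. The \emph{Macdonald
measure} is the probability measure on partitions proportional to these terms.
We write $\E_\MM$ for its expectation.

For $I\subset\{1,\dots,N\}$, set
\[
A_I(x_1,\dots,x_N)=t^{|I|(|I|-1)/2}
\prod_{i\in I,\ j\notin I}\frac{tx_i-x_j}{x_i-x_j},
\]
and let $T_I$ be the operator that replaces $x_i$ by $qx_i$ for all $i\in I$.
Macdonald's eigenrelation \cite[VI, (3.4), (3.5) and (4.15)]{M} states that
\begin{equation}\label{eq:eigen}
\sum_{|I|=\ell}A_I\,T_IP_\la(x_1,\dots,x_N)
=e_\ell(q^{\la_1}t^{N-1},q^{\la_2}t^{N-2},\dots,q^{\la_N})\,
P_\la(x_1,\dots,x_N),
\end{equation}
where $e_\ell$ is the elementary symmetric polynomial of degree $\ell\ge0$.
Both sides vanish for $\ell>N$. For $P_\varnothing=1$, the relation becomes
\begin{equation}\label{eq:empty}
\sum_{|I|=\ell}A_I(x_1,\dots,x_N)=e_\ell(1,t,\dots,t^{N-1}).
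\end{equation}

Applying these operators to the Cauchy identity is the usual way to compute
Macdonald averages \cite[Section 2.2]{BC}; see also \cite{KN} and \cite{W}.

\begin{proposition}\label{pr:mac}
For a specification with pairwise distinct $x_i$, and for any $\ell\ge0$,
\begin{equation}\label{eq:mac}
\E_\MM e_\ell(q^{\la_1}t^{N-1},\dots,q^{\la_N})
=\sum_{|I|=\ell}A_I(x_1,\dots,x_N)\prod_{i\in I}g(x_i),
\end{equation}
where
\[
g(z)=\frac{F(qz)}{F(z)}
=\prod_j\frac{1-\alpha_jz}{1-t\alpha_jz}
\prod_j\frac{1+q\beta_jz}{1+\beta_jz}.
\]
The left-hand side of \eqref{eq:mac} is continuous in $x_1,\dots,x_N$,
including at points where some of them coincide.
\end{proposition}

\begin{proof}
Each $T_I$ maps the domain of \eqref{eq:cauchy} into itself, so the finite sum
$\sum_{|I|=\ell}A_IT_I$ can be applied to that identity term by term. Using
\eqref{eq:eigen} and dividing by $\prod_iF(x_i)>0$ gives \eqref{eq:mac}. By
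Dini's theorem, the series \eqref{eq:cauchy} converges uniformly on compact
subsets of its domain. The eigenvalues are bounded uniformly in $\la$, and
continuity follows.
\end{proof}

\section{Matching expectations by interpolation}\label{sc:match}

We now show that the vertex model satisfies a formula of the same shape as
\eqref{eq:mac}, with no restrictions on its parameters.

\begin{proposition}\label{pr:main}
For all $N,K,\ell\ge0$, the following is an identity of rational functions in
the indeterminates $x_r,a_c,b_c$:
\begin{equation}\label{eq:main}
\E_\vv e_\ell(1,t,\dots,t^{h-1})
=\sum_{|I|=\ell}A_I(x_1,\dots,x_N)\prod_{i\in I}f(x_i),
\qquad f(z)=\prod_{c=1}^K\frac{1-a_cz}{1-b_cz}.
\end{equation}
\end{proposition}

\begin{proof}
We use induction on $N+K$. If $N=0$, both sides equal $1$ for $\ell=0$ and
vanish otherwise. If $K=0$, then $h=N$ and $f=1$, and \eqref{eq:main} is
\eqref{eq:empty}.

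Let $N,K\ge1$. Both sides are polynomials of degree at most $N$ in $a_1$, over
the field of rational functions in the other variables. Indeed, on the left
$a_1$ occurs only in the $N$ vertex weights of the first column, on the right
it occurs only in the factors $f(x_i)$, and each of these has degree at most
one in $a_1$. It is thus enough to compare the two sides at the $N+1$ distinct
points
\[
a_1=b_1,\ x_1^{-1},\ \dots,\ x_N^{-1}.
\]

\smallskip\noindent\emph{At $a_1=b_1$, the first column is deleted.}
In this column the vertex $(0,1)\to(1,0)$ has weight $0$, and $(0,1)\to(0,1)$
has weight $1$. Going up from the bottom, we see that every path crosses the
column horizontally, with weight $1$. On the right-hand side, the factor of $f$
with $c=1$ equals $1$. So \eqref{eq:main} becomes the same identity for the
columns $2,\dots,K$, which holds by induction.

\smallskip\noindent\emph{At $a_1=x_1^{-1}$, the first row is deleted and $a_1$
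becomes $ta_1$.}
At the bottom left corner, $(0,1)\to(0,1)$ now has weight $0$, and
$(0,1)\to(1,0)$ has weight $1$. The lowest path therefore turns up at once. The
rest of the first row is empty, has weight $1$, and contributes nothing to $h$.
We are left with the rows $2,\dots,N$ and one extra path that enters the first
column from below.

Every vertex of the first column has a path on its left, so only the last two
lines of \eqref{eq:weights} occur there. In those lines the number of vertical
paths never decreases, and the weights depend on $i$ and $a_1$ only through
$t^ia_1$. Hence removing one path from each vertical edge of this column is a
bijection onto the configurations without the extra path. It preserves $h$, and
it preserves weights if $a_1$ is multiplied by $t$. The left-hand side of
\eqref{eq:main} thus equals the same expression for the rows $2,\dots,N$, with
$a_1=t/x_1$.

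On the right-hand side $f(x_1)=0$, so only the sets $I\subset\{2,\dots,N\}$
contribute. For these,
\[
A_I(x_1,\dots,x_N)=A_I(x_2,\dots,x_N)\prod_{i\in I}\frac{tx_i-x_1}{x_i-x_1},
\]
and each extra factor combines with the factor $1-a_1x_i$ of $f(x_i)$:
\[
\frac{tx_i-x_1}{x_i-x_1}\Bigl(1-\frac{x_i}{x_1}\Bigr)=1-\frac{t}{x_1}\,x_i.
\]
So the right-hand side also equals the same expression for the rows
$2,\dots,N$, with $a_1=t/x_1$. The two sides agree by induction.

\smallskip\noindent\emph{The remaining points.}
The right-hand side of \eqref{eq:main} is symmetric in $x_1,\dots,x_N$ by its
form, and the left-hand side is symmetric by Proposition \ref{pr:sym}.
Agreement at $a_1=x_1^{-1}$ therefore implies agreement at every
$a_1=x_r^{-1}$.
\end{proof}

It remains to recall the matching of parameters from
\cite[Definition 4.1]{B}. Its effect is to make $f=g$.

\begin{definition}\label{df:match}
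Specifications as in Definitions \ref{df:6v} and \ref{df:mac}, with the same
$t$ and $N$, \emph{match} if $\{u_r^{-1}\}=\{x_r\}$ as multisets, and the
$\alpha$- and $\beta$-parameters can be partitioned into $M-1$ clusters, one
for each column $c$, each of one of the following two kinds:
\begin{itemize}
\item $\alpha$-parameters $\alpha,t\alpha,\dots,t^{k-1}\alpha$, with
$s_c=t^{-k/2}$ and $\xi_c=t^{-k/2}\alpha^{-1}$;
\item $\beta$-parameters $\beta,q\beta,\dots,q^{k-1}\beta$, with
$s_c=-q^{k/2}$ and $\xi_c=q^{-k/2}\beta^{-1}$.
\end{itemize}
The length $k\ge1$ and the first term $\alpha$ or $\beta$ may depend on $c$.
\end{definition}

\begin{theorem}[{\cite[Theorem 4.2]{B}}]\label{th:match}
For matching specifications and every $0\le\ell\le N$,
\begin{equation}\label{eq:match}
(-1)^\ell\E_\vv\prod_{i=1}^{\ell}\frac{t^{\HT(M,N)}-t^{i-1}}{1-t^i}
=\E_\MM e_\ell(q^{\la_1}t^{N-1},q^{\la_2}t^{N-2},\dots,q^{\la_N}).
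\end{equation}
\end{theorem}

\begin{proof}
Take $K=M-1$, so that $h=\HT(M,N)$. The Macdonald measure does not depend on
the order of the $x_r$, so we may assume that $x_r=u_r^{-1}$. By the
$q$-binomial theorem,
\begin{equation}\label{eq:binom}
e_\ell(1,t,\dots,t^{h-1})=\prod_{i=1}^\ell\frac{t^{i-1}-t^h}{1-t^i},
\end{equation}
so \eqref{eq:match} and \eqref{eq:main} have the same left-hand side.

By \eqref{eq:param}, a cluster of the first kind has
$(a_c,b_c)=(\alpha,t^k\alpha)$, and one of the second kind has
$(a_c,b_c)=(-q^k\beta,-\beta)$. The factors of $g(z)$ that belong to the
cluster telescope to
\[
\frac{1-\alpha z}{1-t^k\alpha z}
\qquad\text{or}\qquad
\frac{1+q^k\beta z}{1+\beta z},
\]
respectively. In both cases this is $(1-a_cz)/(1-b_cz)$, so $f=g$. Propositions
\ref{pr:mac} and \ref{pr:main} now give \eqref{eq:match} for pairwise distinct
$x_r$. The general case follows by continuity: the left-hand side is a finite
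sum whose denominators $1-b_cx_r$ do not vanish, and the right-hand side is
continuous by Proposition \ref{pr:mac}.
\end{proof}

\begin{example}
For $N=\ell=1$, the left-hand side of \eqref{eq:match} is the probability that
the only path crosses all the columns, which is $f(x_1)$. The right-hand side
is $\E_\MM q^{\la_1}=F(qx_1)/F(x_1)=g(x_1)$. Thus the condition $f=g$ says that
the identity holds for a single row with an arbitrary parameter, and the proof
shows that this is enough for any number of rows.
\end{example}

The generating function of \eqref{eq:match} is the identity for the
$q$-Laplace transform.

\begin{corollary}[{\cite[Corollary 4.4]{B}}]\label{cor:match}
For matching specifications,
\begin{equation}\label{eq:gen}
\E_\vv\prod_{i\ge0}\frac{1+\zeta t^i}{1+\zeta t^{\HT(M,N)+i}}
=\E_\MM\prod_{j=1}^N\bigl(1+\zeta q^{\la_j}t^{N-j}\bigr)
\end{equation}
as polynomials in $\zeta$. Hence, for
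$\zeta\notin\{-1,-t^{-1},-t^{-2},\dots\}$,
\begin{equation}\label{eq:laplace}
\E_\vv\prod_{i\ge0}\frac{1}{1+\zeta t^{\HT(M,N)+i}}
=\E_\MM\prod_{j\ge0}\frac{1+\zeta q^{\la_{N-j}}t^j}{1+\zeta t^j},
\end{equation}
where $q^{\la_{N-j}}$ is read as $0$ for $j\ge N$.
\end{corollary}

\begin{proof}
The product on the left of \eqref{eq:gen} equals
$\prod_{i=0}^{h-1}(1+\zeta t^i)$, where $h=\HT(M,N)\le N$. Both sides therefore
have degree at most $N$, and their coefficients of $\zeta^\ell$ agree by
\eqref{eq:binom} and \eqref{eq:match}. Division by
$\prod_{i\ge0}(1+\zeta t^i)$ gives \eqref{eq:laplace}.
\end{proof}

\begin{remark}
The polynomials $\prod_{i=0}^{h-1}(1+\zeta t^i)$, $0\le h\le N$, are linearly
independent, so \eqref{eq:main} determines the law of $h$. This law depends on
the columns only through $f$. In particular, it is unchanged if the columns are
permuted, or if two columns with parameters $(a,b)$ and $(b,b')$ are replaced
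by one with parameters $(a,b')$. Symmetry in the columns and fusion, for this
observable, are thus consequences of the proof.
\end{remark}

\begin{thebibliography}{ABW}

\bibitem[ABW]{ABW}
A.~Aggarwal, A.~Borodin, M.~Wheeler,
\emph{Deformed polynuclear growth in $(1+1)$ dimensions},
Int. Math. Res. Not. (2023), 5728--5780. arXiv:2108.06018.

\bibitem[BPS]{BPS}
S.~Belliard, R.~A.~Pimenta, N.~A.~Slavnov,
\emph{Modified rational six vertex model on the rectangular lattice},
SciPost Phys. \textbf{16} (2024), 009. arXiv:2310.05850.

\bibitem[B]{B}
A.~Borodin,
\emph{Stochastic higher spin six vertex model and Macdonald measures},
J. Math. Phys. \textbf{59} (2018), 023301. arXiv:1608.01553.

\bibitem[BBW]{BBW}
A.~Borodin, A.~Bufetov, M.~Wheeler,
\emph{Between the stochastic six vertex model and Hall--Littlewood processes},
arXiv:1611.09486.

\bibitem[BC]{BC}
A.~Borodin, I.~Corwin,
\emph{Macdonald processes},
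Probab. Theory Related Fields \textbf{158} (2014), 225--400.

\bibitem[BP]{BP}
A.~Borodin, L.~Petrov,
\emph{Higher spin six vertex model and symmetric rational functions},
Selecta Math. \textbf{24} (2018), 751--874. arXiv:1601.05770.

\bibitem[BK]{BK}
A.~Bufetov, S.~Korotkikh,
\emph{Observables of stochastic colored vertex models and local relation},
Comm. Math. Phys. \textbf{386} (2021), 1881--1936. arXiv:2011.11426.

\bibitem[I]{I}
A.~G.~Izergin,
\emph{Partition function of the six-vertex model in a finite volume},
Soviet Phys. Dokl. \textbf{32} (1987), 878--879.

\bibitem[KN]{KN}
A.~N.~Kirillov, M.~Noumi,
\emph{$q$-difference raising operators for Macdonald polynomials and the
integrality of transition coefficients},
CRM Proc. Lecture Notes \textbf{22} (1999), 227--243.

\bibitem[K]{K}
V.~E.~Korepin,
\emph{Calculation of norms of Bethe wave functions},
Comm. Math. Phys. \textbf{86} (1982), 391--418.

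\bibitem[M]{M}
I.~G.~Macdonald,
\emph{Symmetric functions and Hall polynomials}, 2nd ed.,
Oxford University Press, 1995.

\bibitem[OP]{OP}
D.~Orr, L.~Petrov,
\emph{Stochastic higher spin six vertex model and $q$-TASEPs},
Adv. Math. \textbf{317} (2017), 473--525. arXiv:1610.10080.

\bibitem[P]{P}
L.~Petrov,
\emph{Refined Cauchy identity for spin Hall--Littlewood symmetric rational
functions},
J. Combin. Theory Ser. A \textbf{184} (2021), 105519. arXiv:2007.10886.

\bibitem[W]{W}
S.~O.~Warnaar,
\emph{Bisymmetric functions, Macdonald polynomials and $\mathfrak{sl}_3$ basic
hypergeometric series},
Compos. Math. \textbf{144} (2008), 271--303.

\bibitem[WZ]{WZ}
M.~Wheeler, P.~Zinn-Justin,
\emph{Refined Cauchy/Littlewood identities and six-vertex model partition
functions: III. Deformed bosons},
Adv. Math. \textbf{299} (2016), 543--600. arXiv:1508.02236.

\end{thebibliography}

\end{document}
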